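\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{teo}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{conj}[teo]{Conjecture}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Gm}{{\mathbb G}_{\rm m}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cW}{{\mathcal W}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\dist}{dist}

\title{Uniform bounds for isogeny classes and subgroups of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buium and Poonen conjectured, and Baldi and Dill proved, that a correspondence between a modular curve and an elliptic curve carries only finitely many points of an isogeny class into a subgroup of finite rank. We prove a uniform version, for a fixed elliptic curve over $\Qbar$ and for the multiplicative group. The number of such points is bounded in terms of the degree of the correspondence and the rank of the subgroup. The bound does not depend on the isogeny class, or on the height or field of definition of the correspondence. This is a case of the Zilber--Pink conjecture for varieties of arbitrarily large dimension.
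\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this article is uniformity on the arithmetic side of the Zilber--Pink conjecture. We identify the modular curve $Y(1)$ with the affine line by the $j$-invariant. An {\it isogeny class} is the set of $j$-invariants of all elliptic curves isogenous to a given complex elliptic curve. Throughout, $G$ denotes either $\Gm$ or an elliptic curve over $\Qbar$. A special subvariety of $Y(1)^m\times G^m$ is the product of a special subvariety of $Y(1)^m$ and a torsion coset. In this setting, Pink's form of the conjecture reads as follows.

\begin{conj}[Zilber--Pink]\label{ZP}
Let $V$ be an irreducible subvariety of $Y(1)^m\times G^m$ lying in no proper special subvariety. Then the points of $V$ that lie on special subvarieties of codimension greater than $\dim V$ are not Zariski dense in $V$.
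\end{conj}

On the geometric side, uniform statements are available. For instance, Binyamini and Daw \cite{BD} bound the complexity of the weakly optimal locus of a subvariety of a Shimura variety in terms of its degree. Such results do not count isolated unlikely points. The conjecture predicts that these also obey uniform bounds, as one sees by applying it to fiber powers of a family (compare \cite{Stoll}). We establish this prediction for the following problem of Buium and Poonen \cite{BuP}.

By a {\it correspondence of degree at most $\delta$} we mean an irreducible closed curve in $Y(1)\times G$ whose two projections are non-constant and of degree at most $\delta$. The rank of an abelian group $\Gamma$ is $\dim_\QQ\Gamma\otimes\QQ$.

\begin{teo}[\cite{Baldi}, \cite{Dill}]\label{known}
Suppose that $G$ is an elliptic curve. Let $C$ be a correspondence over $\Qbar$, let $I\subset\Qbar$ be an isogeny class, and let $\Gamma\subset G(\Qbar)$ be a subgroup of finite rank. Then $C\cap(I\times\Gamma)$ is finite.
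\end{teo}

The proofs use the growth of Galois orbits in $I$, with constants that depend on $I$. Our main result removes the dependence on $I$, as well as the dependence on the arithmetic of $C$ and $\Gamma$.

\begin{teo}\label{main}
For all $\delta\geq1$ and $r\geq0$ there exists $c(G,\delta,r)$ with the following property. If $C$ is a complex correspondence of degree at most $\delta$, if $I\subset\CC$ is an isogeny class, and if $\Gamma\subset G(\CC)$ is a subgroup of rank at most $r$, then
\[
\#\bigl(C\cap(I\times\Gamma)\bigr)\leq c(G,\delta,r).
\]
\end{teo}

For example, if $f\in\CC(X)$ is non-constant and $\Gamma\subset\CC^\times$ has rank $r$, then the number of $j$ in any one isogeny class with $f(j)\in\Gamma$ is bounded in terms of $\deg f$ and $r$.

To see the link with Conjecture \ref{ZP}, let $V$ be the variety of $m$-tuples lying on a common member of a family of correspondences. Its dimension is $m+O(1)$. Theorem \ref{main} says that, for large $m$, such a tuple can lie on the product of a special curve with no constant coordinate and a torsion coset of dimension $r$ only if two of its members coincide.

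The theorem extends to groups of higher dimension.

\begin{teo}\label{semiab}
Let $A$ be a semiabelian variety over $\Qbar$, and measure degrees in $\PP^1\times\bar A$ for a fixed equivariant projective compactification $\bar A$. Let $C\subset Y(1)\times A$ be an irreducible complex curve of degree at most $\delta$ which is neither $Y(1)$ times a point nor a point times a coset. Then $\#(C\cap(I\times\Gamma))\leq c(A,\delta,r)$ for every isogeny class $I$ and every subgroup $\Gamma\subset A(\CC)$ of rank at most $r$.
\end{teo}

We do not prove Conjecture \ref{ZP} itself, nor the analogue of Theorem \ref{semiab} for subvarieties of higher dimension. Our constants are ineffective, and they may depend on the group.

\subsection{Outline of the proof}

Take $m$ points $(j_i,u_i)$ of $C\cap(I\times\Gamma)$, and let $\Delta$ be the largest of the minimal degrees of isogenies between the $j_i$. In Section \ref{bounds} we show that, for large $m$, these points generate a field of degree $\Delta^{o(1)}$ after a translation. For a fixed class $I$ this would contradict the isogeny estimates. For a varying class it only says that the $j_i$ have large height.

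The main step, in Section \ref{construction}, turns this large height into a single place at which many of the $j_i$ are very large, and of very different sizes. We regard the $j_i$ as the words of a code in a product of trees. Plotkin's bound gains a factor of two, which exactly compensates for the exponent $2$ in the isogeny estimate of Gaudron and R\'emond. We then find an auxiliary member of $I$ that is close to many of the $j_i$ at once, and we choose a place where this member is large.

At that place, the equation of $C$ forces the $u_i$ to spread over many scales. In Section \ref{proofs} we show that a group of rank $r$ does not allow this.

\subsection{Literature review}

The uniform Mordell--Lang conjecture is a theorem of Dimitrov--Gao--Habegger \cite{DGH} and K\"uhne \cite{Kuhne} for curves, and of Gao--Ge--K\"uhne \cite{GGK} for subvarieties of abelian varieties. See \cite{Remond} for tori and \cite{HLY} for semiabelian varieties. Pila and Tsimerman \cite{PT22} describe the linear relations among the images of CM points under a fixed correspondence. In $Y(1)^n$, a fixed isogeny class was treated by Habegger and Pila \cite{HP12}. Freitag and Scanlon \cite{FS}, prompted by questions of Mazur, obtained bounds depending only on the degree for {\it transcendental} classes. We use their work in Section \ref{functional}. For recent progress on the Zilber--Pink conjecture for curves in $Y(1)^n$, see \cite{DO} and \cite{Papas}.

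Several of our tools have precedents. The counting argument follows \cite{HP16}. The approximation of a subgroup by one of small degree goes back to \cite{BMZ}. Bilu and Parent \cite{BP} played an isogeny estimate against the behavior of a point near the cusps, and the averaging argument for codes is Plotkin's \cite{Plotkin}.

\section{Generalities}

\subsection{Conventions}\label{conventions}

We fix $G$, $\delta$, $r$, and a number field $K_0$ over which $G$ is defined. Implied constants may depend on these and on the number $m$ of points under consideration, unless we say otherwise. We write $G$ additively. Let $\xi:G\to\PP^1$ be the inclusion if $G=\Gm$, and a Weierstrass $x$-coordinate otherwise.

Absolute values extend the standard ones on $\QQ$, and $h$ is the absolute logarithmic Weil height. We let $\|\cdot\|$ be the norm on $G(\Qbar)\otimes\RR$ given by $h$ for $\Gm$, and by the square root of the N\'eron--Tate height otherwise. We use the following estimate \cite{Masser88, Masser89}.

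\begin{teo}\label{relations}
If $s$ points of $G$ are linearly dependent, have height at most $T\geq2$, and are defined over a field of degree $d$, then they satisfy a non-trivial integer relation with coefficients at most $(dT)^{O_s(1)}$ in absolute value.
\end{teo}

\subsection{Isogenies}

For isogenous $y$ and $y'$, let $\rho(y,y')$ be the logarithm of the least degree of an isogeny between the corresponding curves. We write $\Phi_n$ for the modular polynomial. Its degree and height are $O(n^2)$ \cite{Cohen}.

\begin{teo}\label{isog}
Let $y$ and $y'$ be isogenous elements of a number field of degree $d$.
\begin{itemize}
\item[(i)] We have $e^{\rho(y,y')}\ll d^2(h(y)+\log 2d)^2$.
\item[(ii)] We have $|h(y)-h(y')|\leq12\rho(y,y')+10$.
\end{itemize}
\end{teo}

Part (i) is \cite[Th\'eor\`eme 1.4]{GR}, combined with the comparison between the Faltings height and $h(y)$. Part (ii) is \cite[Theorem 1.1]{Pazuki}. We also need the theorem of Hindry and Silverman \cite{HS}: an elliptic curve with everywhere good reduction over a field of degree $d$ has $O(d\log2d)$ rational torsion points, with an absolute implied constant.

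\subsection{Configurations}

From now on, correspondences have degree at most $\delta$. They are parametrized by a quasi-projective Chow variety $\cC$ over $\Qbar$, whose dimension we denote by $D$. The translate of a correspondence by a point of $G$ is a correspondence. The {\it equation} of a correspondence is the irreducible equation of its image in $\PP^1\times\PP^1$ under $(j,\xi)$. It has positive degree at most $2\delta$ in each variable.

Let $\cW_m$ be the variety of tuples $(C;x_1,\dots,x_m)$ with $C\in\cC$, $x_i=(j_i,u_i)\in C$, and $u_1=0$. An {\it $m$-configuration} is a point of $\cW_m(\Qbar)$ such that the $j_i$ are distinct and pairwise isogenous, and the $u_i$ generate a group of rank at most $r$. To it we attach
\[
\Delta=\max_{i,l}e^{\rho(j_i,j_l)},\qquad K=K_0(x_1,\dots,x_m),\qquad d=[K:\QQ].
\]
We call it {\it general} if any $r+1$ of the $u_i$ are affinely independent in $G(\Qbar)\otimes\QQ$.

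\section{Ingredients from functional transcendence}\label{functional}

\subsection{Ax--Schanuel}

Let $\exp:\CC\to G(\CC)$ be the exponential map and $\Lambda$ its kernel. The following is the case of $Y(1)^m\times G^m$ in the mixed Ax--Schanuel theorem \cite{Chiu, GK}.

\begin{teo}\label{AS}
Let $\tau_1,\dots,\tau_m,z_1,\dots,z_m$ be holomorphic functions on a disc, not all constant, with the $\tau_i$ taking values in the upper half-plane. Put $j_i=j(\tau_i)$ and $u_i=\exp(z_i)$. Let $\lambda$ be the number of isogeny classes among the non-constant $j_i$, and let $\sigma$ be the rank of the $u_i$ modulo $G(\CC)$. Then
\[
\trdeg_\CC\CC(\tau_i,z_i,j_i,u_i:1\leq i\leq m)\geq\lambda+\sigma+1.
\]
\end{teo}

\subsection{The problem over function fields}

\begin{lem}\label{ff}
For every $\sigma$ there exists $\mu(\sigma)$ with the following property. Let $L$ be the algebraic closure of a finitely generated extension of $\CC$, and let $C\in\cC(L)$. Consider finitely many points $(j_i,u_i)\in C(L)$ such that the $j_i$ are distinct and the $u_i$ have rank at most $\sigma$ modulo $G(\CC)$.
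\begin{itemize}
\item[(i)] At most $\mu(\sigma)$ of the $j_i$ are isogenous to any given element of $L\setminus\CC$.
\item[(ii)] If more than $\mu(\sigma)$ of the $j_i$ lie in $\CC$, then $C=C_0+v$ with $C_0\in\cC(\CC)$ and $v\in G(L)$. In particular, $u_i-v$ is constant whenever $j_i$ is constant.
\end{itemize}
\end{lem}

\begin{proof}[Proof of (i)]
Let $\chi$ be the third order differential operator, built from the Schwarzian derivative, which vanishes on the $j$-function. It takes the same value on isogenous non-constant elements of a differential field. By \cite[Section 5]{FS}, each fiber of $\chi$ in a differentially closed field is strongly minimal with trivial geometry. It is therefore orthogonal to the constants.

Work in a saturated differentially closed field with derivation $\partial$, and let $\dlog$ be the logarithmic derivative on $G$. Given a correspondence $C$ and elements $a,b_1,\dots,b_\sigma$, consider the definable set
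\[
\Bigl\{(j,u)\in C:\ \partial j\neq0,\ \chi(j)=a,\ \dlog u=\sum_l c_lb_l\text{ for some constants }c_l\Bigr\}.
\]
We claim that it is finite. If not, it contains a point with $j$ transcendental over the differential field $L_0$ generated over $\Qbar$ by the parameters. Differentiating the equations of $C$ gives $\dlog u=\varphi\,\partial j+\psi$ with $\varphi,\psi\in L_0(j,u)$. Here $\varphi\neq0$, because $C\to G$ is non-constant. Thus $j$ satisfies a first order equation over $L_0(c_1,\dots,c_\sigma)$. By strong minimality it is algebraic over this field, which contradicts orthogonality.

The finite members of a definable family in a differentially closed field have bounded size \cite{Marker}. To obtain (i), apply this after choosing a $\CC$-derivation of $L$ that does not kill the given element.
\end{proof}

\begin{proof}[Proof of (ii)]
Fix a geometric height $h$ on $L$ that vanishes exactly on constant points, and define $\|\cdot\|$ on $G(L)/G(\CC)$ as before. Since $G$ is constant, $\|u\|$ is a fixed multiple of $h(\xi(u))$ or of its square root. Discard the points with $j_i\notin\CC$.

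Among the sets of $8\delta^2+1$ indices, choose one for which the diameter $t$ of the $u_i$ is least. Translate so that one of these $u_i$ is $0$. By B\'ezout's theorem the chosen points determine the equation $f$ of $C$, and by Cramer's rule $h(f)$ is at most a constant times their largest height. Conversely, $h(\xi(u_i))\leq h(f)$ for every $i$, since $j_i$ is constant. Hence all the $u_i$ lie in a ball of radius $O(t)$.

If $t>0$, this ball is covered by $O_\sigma(1)$ sets of diameter $t/2$, each of which accounts for at most $8\delta^2$ indices. This is impossible if $\mu(\sigma)$ is large. So $t=0$, the equation $f$ is constant, and the translated curve is defined over $\CC$.
\end{proof}

\section{Bounds for heights and degrees of configurations}\label{bounds}

\subsection{Heights}

The next bound does not involve the coefficients of the relations among the $u_i$.

\begin{prop}\label{height}
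There exists $m_0$ such that, for each $m\geq m_0$, there exists $\kappa\geq1$ with
\[
h(j_i)+h(\xi(u_i))\ll\Delta^\kappa\qquad(1\leq i\leq m)
\]
for every $m$-configuration.
\end{prop}

\begin{proof}
Put $B=2D+3$, $\sigma=(B+1)r$, and $m_0=\mu(\sigma)+2$. Fix a projective embedding of $\cW_m$, using the Segre product of embeddings of the factors. Let $P$ be the configuration, let $R=\max\|u_i\|$, and let $Q$ be a large integer. Call $n\in\ZZ^m$ {\it short} if
\[
\max_i|n_i|\leq Q\quad\text{and}\quad\|n\cdot u\|\leq RQ^{-B}.
\]
For $n\in\{0,\dots,Q\}^m$, the points $n\cdot u$ lie in a ball of radius $mQR$ in a space of dimension at most $r$. By the pigeonhole principle, there are $\gg Q^{m-\sigma}$ short vectors. A subspace of dimension $e$ contains at most $(2Q+1)^e$ of them. So the short vectors span a space of dimension at least $m-\sigma$, once $Q$ exceeds a constant.

Write $U=(U_i)$ for the projection from $\cW_m$ to $G^m$. Let $X$ be an irreducible subvariety of $\cW_m$ through $P$ on which the $m-1$ minimal modular equations linking $j_1$ to the other $j_i$ hold identically. Then $\dim X\leq D+1$. We claim that, if $\dim X>0$, then $n\cdot U$ is non-constant on $X$ for some short $n$.

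Otherwise, Lemma \ref{ff} applies to the generic point of $X_\CC$. By (i), all the $j$-coordinates are constant. By (ii) and the condition $U_1=0$, so are the correspondence and the $U_i$. This proves the claim.

We now cut down to $P$ by hypersurfaces. By the arithmetic B\'ezout theorem \cite{BGS}, if a form $F$ does not vanish on an irreducible projective variety $X$, then each component $X'$ of $X\cap\{F=0\}$ satisfies
\[
\deg X'\leq\deg X\deg F,\qquad h(X')\ll h(X)\deg F+\deg X\,(h(F)+\deg F).
\]
Start from a component through $P$ of the closure of $\cW_m$. Imposing the modular equations one at a time, and always keeping a component through $P$, we reach a variety $X$ as above. Its degree and height are $O(\Delta^{\kappa_0})$, for some $\kappa_0=\kappa_0(m)$.

The map $\xi(n\cdot U)$ is given near $P$ by two forms of degree and height $O(Q^2)$. For an elliptic curve, this follows from the division polynomials and a complete system of addition laws. If $n$ is short, the equation $\xi(n\cdot U)=\xi(n\cdot u)$ is therefore given near $P$ by a form of degree $O(Q^2)$ and height $O(Q^2+Q^{-B}h(P))$. By the claim, at most $D+1$ further cuts of this kind take us from $X$ to $P$. Hence
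\[
h(P)\ll\Delta^{\kappa_0}Q^{2D+2}\bigl(1+Q^{-B}h(P)\bigr).
\]
Taking $Q$ to be about a large constant times $\Delta^{\kappa_0}$, we absorb the last term into the left hand side.
\end{proof}

\subsection{Degrees}

\begin{prop}\label{degree}
If $m$ is sufficiently large and $\epsilon>0$, then every general $m$-configuration satisfies $d\ll_\epsilon\Delta^\epsilon$.
\end{prop}

\begin{proof}
Let $\cF$ be the standard fundamental domain for ${\rm SL}_2(\ZZ)$, and let $\cF_G$ be a fundamental strip or parallelogram for $\Lambda$ containing $0$. Consider the set $\mathcal Z$ of tuples
\[
(\gamma_i,c_i,\omega_i;\tau_i,z_i)_{1\leq i\leq m}\in\bigl({\rm GL}_2^+(\RR)\times\RR^r\times(\Lambda\otimes\RR)\times\cF\times\cF_G\bigr)^m
\]
subject to the following conditions:
\begin{itemize}
\item $z_1=0$, $\tau_i=\gamma_i\tau_1$, and $z_i=\sum_{l=1}^rc_{il}z_{l+1}+\omega_i$;
\item any $r+1$ of the $c_i$ are affinely independent;
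\item the $j(\tau_i)$ are distinct, and the points $(j(\tau_i),\exp z_i)$ lie on a common correspondence.
\end{itemize}
This set is definable in $\RR_{\rm an,exp}$.

Each conjugate of our configuration over $K_0$ gives a point of $\mathcal Z$ at which the parameters $\gamma_i,c_i,\omega_i$ are rational of height $(d\Delta)^{O(1)}$. For $\gamma_i$, this is \cite[Lemma 5.2]{HP12}. For $c_i$ and $\omega_i$, apply Theorem \ref{relations} and Proposition \ref{height} to $u_2,\dots,u_{r+1},u_i$. Distinct conjugates give distinct tuples $(\tau_i,z_i)_i$.

Suppose that the bound fails. Then the counting theorem \cite[Corollary 7.2]{HP16} provides a real analytic path in $\mathcal Z$ along which the parameters are algebraic functions of the variable $t$, and $(\tau_i,z_i)_i$ is non-constant. Extend these functions holomorphically to a disc, and adopt the notation of Theorem \ref{AS}.

The $\tau_i$ and $z_i$ generate a field of transcendence degree at most $r+2$. Let $T$ be the transcendence degree of the field generated by the $j_i$ and $u_i$. The points $(j_i,u_i)$ lie on a correspondence $C$ over its algebraic closure, so $T\leq D+\min(\lambda,\sigma)$. Theorem \ref{AS} gives $T+r+2\geq\lambda+\sigma+1$, whence
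\[
\max(\lambda,\sigma)\leq D+r+1.
\]
By Lemma \ref{ff} (i), the number of non-constant $j_i$ is bounded independently of $m$. For large $m$, Lemma \ref{ff} (ii) then gives $C=C_0+v$ with $C_0$ constant. Since the path is non-constant and $u_1=0$, some $j_i$ is non-constant.

Choose $r+1$ indices $l_0,\dots,l_r$ whose $j$-coordinates are constant. Then $\tau_{l_0}$ and the differences $z_{l_e}-z_{l_0}$ are constant. Writing $c_i$ as an affine combination of $c_{l_0},\dots,c_{l_r}$, we see that $z_i-z_{l_0}$ is algebraic over $\CC(t)$. So is $\tau_i=\gamma_i\gamma_{l_0}^{-1}\tau_{l_0}$. Moreover, $(j_i,u_i-u_{l_0})$ is a non-constant point of a constant correspondence. These functions therefore generate a field of transcendence degree at most $2$, whereas Theorem \ref{AS} requires at least $3$.
\end{proof}

\section{The main construction}\label{construction}

\subsection{The main statement}

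This section concerns elliptic curves only. We consider sequences of data and suppress the index of the sequence. The notation $o(\cdot)$ refers to this index, and assertions are understood to hold for all sufficiently late terms.

\begin{prop}\label{deep}
Let $k\geq2$ and $\kappa\geq1$, and let $m$ be sufficiently large in terms of $k$ and $\kappa$. Consider a sequence of $m$-tuples of pairwise isogenous non-CM numbers $j_1,\dots,j_m$, lying in number fields $K$ of degree $d$. Put $\Delta=\max e^{\rho(j_i,j_l)}$ and $H=\min h(j_i)$. Suppose that
\begin{itemize}
\item[(a)] $\Delta\to\infty$ and $d=\Delta^{o(1)}$;
\item[(b)] among any $k$ of the $j_i$ there are two with $H\ll e^{\kappa\rho(j_i,j_l)}$.
\end{itemize}
Then there exist $c>0$ and a choice of $k$ of the $j_i$ such that, for every ordering $y_1,\dots,y_k$ of these, some place $w$ of $K$ satisfies
\begin{equation}\label{gaps}
\log|y_{i+1}|_w-\log|y_i|_w\geq\Delta^c\qquad(1\leq i<k).
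\end{equation}
\end{prop}

We keep these hypotheses for the rest of the section.

\subsection{The rational part of an isogeny class}

Let $E$ be an elliptic curve over $K$ with invariant $j_1$. For a prime $p$, consider the tree of homothety classes of lattices in $V_p(E)$. Give each edge the length $\log p$, and let $\rho_p$ be the resulting distance.

Since $E$ does not have CM, its isogeny class is identified with the restricted product of these trees. This identification respects the action of ${\rm Gal}(\Qbar/K)$, and $\rho=\sum_p\rho_p$. The set $S$ of members of the class that lie in $K$ is thus a product $\prod_pS_p$, where $S_p$ is the subtree of Galois-fixed vertices. It is finite by Theorem \ref{isog}.

\begin{lem}\label{tube}
There exist an integer $a_p\geq0$ and a path $S'_p$ such that $S_p$ consists of the vertices within $a_p$ edges of $S'_p$. Moreover, $p^{a_p}\ll d$.
\end{lem}

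\begin{proof}
Let $a=a_p$ be the largest radius, counted in edges, of a ball contained in $S_p$. Let the lattice $M$ represent its center. Every $g$ in the Galois group acts as a scalar on $M/p^aM$, so $g=\lambda_g+p^ag'$ with $\lambda_g\in\ZZ_p$ and $g'\in{\rm End}(M)$. Let $S'_p$ be the subtree of lattices stable under all the $g'$.

For a primitive vector $e\in M$ and $t\geq a$, the lattice $\ZZ_pe+p^tM$ is stable under $g$ if and only if $\ZZ_pe+p^{t-a}M$ is stable under $g'$. So $S_p$ is the set of vertices within $a$ edges of $S'_p$. If some vertex had three neighbors in $S'_p$, then each $g'$ would be scalar modulo $p$ there, and $S_p$ would contain a ball of radius $a+1$. Hence $S'_p$ is a path.

For the bound, we may assume that $a\geq1$ and $M=T_p(E)$. Pass to $K(E[12])$, over which $E$ is semistable. Fix a place above $p$, with ramification index $e_p\ll d$ and valuation $v$ normalized by $v(p)=1$.

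If the reduction is ordinary or multiplicative, then inertia acts on $E[p^a]$ with the cyclotomic character on a subgroup and trivially on the quotient. It also acts by scalars, so $e_p\geq p^{a-1}(p-1)$.

Suppose that the reduction is supersingular. For an isogeny $\phi$ of degree $p$, let $v(\phi)$ be the valuation of its action on N\'eron differentials. This is the sum of the valuations of the non-zero points of $\ker\phi$ in the formal group. Consequently $v(\phi)>0$, and the values of $v$ on the $p+1$ isogenies leaving any vertex add up to $1$. Also $v(\phi)+v(\hat\phi)=1$. So the values on the $p$ isogenies that continue $\phi$ without backtracking add up to $v(\phi)$.

There is therefore a path of $a$ edges from $M$ whose last edge has $0<v(\phi)\leq p^{-a}$. This isogeny is rational over our field, so $e_p\geq p^a$.
\end{proof}

Let $b_p$ be the number of edges of $S'_p$, and put
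\[
a=\prod_pp^{a_p},\qquad b=\prod_pp^{b_p},\qquad\ell=\log(a^2b).
\]
Then $\ell$ is the diameter of $S$. In particular, $\ell\geq\log\Delta$ and $d=e^{o(\ell)}$.

\begin{lem}\label{large}
We have $H\geq a^2b^{1/2}e^{-o(\ell)}$, and $h(y)=(1+o(1))H$ uniformly for $y\in S$.
\end{lem}

\begin{proof}
Apply Theorem \ref{isog} (i) to two points of $S$ at distance $\ell$, and then apply (ii). This gives $H\geq ab^{1/2}e^{-o(\ell)}$, as well as the second assertion. It remains to gain a factor $a$.

Suppose that $j_1$ is an algebraic integer. Take a curve $E'$ over $K$ lying on all the paths $S'_p$. The Galois group acts on $E'[a]$ by scalars. So $K(E'[12],E'[a])$ has degree $O(da)$, and $E'$ has everywhere good reduction over it. The theorem of Hindry and Silverman gives $a^2\ll da\log(2da)$. Hence $a=e^{o(\ell)}$, and we are done.

Otherwise, there is a finite place $w$ at which the curves in the class are Tate curves. Put $Y(y)=\log|y|_w$, so that $Y(y)\geq(\log2)/d$ on $S$. An isogeny of degree $p$ multiplies $Y$ by $p$ if its kernel is $\mu_p$, and divides $Y$ by $p$ otherwise. This orients the tree at $p$, independently of the other components, with exactly one ascending edge at each vertex.

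The path $S'_p$ therefore contains a monotone segment with at least $b_p/2$ edges. Prolong it monotonically by $a_p$ edges at each end; it remains in $S_p$. Doing so for all $p$, we find $y,z\in S$ with $Y(z)\geq a^2b^{1/2}Y(y)$. The lemma follows because $h(z)\geq Y(z)/d$.
\end{proof}

\subsection{Choosing a place}

Every point of $S$ is, up to a small error, the deepest point at some place.

\begin{lem}\label{peak}
Let $x,y_0,\dots,y_k\in S$. There exist a place $w$ of $K$ and positive numbers $Y,Y_0,\dots,Y_k$ such that
\[
\log Y\geq\min(\log H,\rho(x,y_0))-o(\ell),\qquad\log Y_i=\log Y-\rho(x,y_i)+o(\ell),
\]
and such that $\log|y_i|_w=Y_i+O(1)$ whenever $Y_i\geq2\pi$.
\end{lem}

\begin{proof}
Let $n_i=e^{\rho(x,y_i)}$. Let $Z\subset S$ be the set of curves through which the cyclic isogenies from $x$ to the $y_i$ factor. By the divisor bound, $\#Z=e^{o(\ell)}$. There is a place $w$ with
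\begin{equation}\label{choice}
\log^+|x|_w>\frac1{8\#Z}\sum_{z\in Z}\log^+|z|_w+\frac H4\,{\bf 1}_{w\mid\infty}.
\end{equation}
Indeed, summing the opposite inequalities with the usual weights would give $h(x)\leq H/2$, contrary to Lemma \ref{large}.

Suppose that $w$ is archimedean. Write $x=j(\tau)$ with $\tau\in\cF$, and put $Y=2\pi\,{\rm Im}\,\tau$. Then $Y=\log|x|_w+O(1)\gg H$. We have $y_i=j((\alpha_i\tau+\beta_i)/\gamma_i)$ for coprime integers $\alpha_i,\beta_i,\gamma_i$ with $\alpha_i,\gamma_i>0$ and $\alpha_i\gamma_i=n_i$. The number $j(\alpha_i\tau)$ belongs to $Z$, and the logarithm of its absolute value is $\alpha_iY+O(1)$. So \eqref{choice} gives $\alpha_i\ll\#Z$. The numbers $Y_i=\alpha_i^2Y/n_i$ have the required properties.

Suppose that $w$ is finite. Then $|x|_w>1$. Let $q$ be the Tate parameter of $x$, and put $Y=-\log|q|_w$. The Tate parameter of $y_i$ is a $\gamma_i$-th root of $q^{\alpha_i}$, where $\alpha_i\gamma_i=n_i$, and the curve with parameter $q^{\alpha_i}$ belongs to $Z$. Again $\alpha_i\ll\#Z$, and $Y_i=\alpha_i^2Y/n_i$ equals $\log|y_i|_w$. Finally, $Y_0\geq(\log2)/d$ gives $Y\geq n_0e^{-o(\ell)}$.
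\end{proof}

\subsection{Proof of Proposition \ref{deep}}

Let $\eta>0$ be small in terms of $k$ and $\kappa$. In this proof, the constants in $O(\eta\ell)$ depend only on $k$. We first pass to a set of points that is nearly equilateral and in which no single prime matters.

At most $\eta^{-2}$ of the trees $S_p$ have diameter greater than $\eta^2\ell$. For each of these, divide the vertices of $S'_p$ into at most $2\eta^{-2}+1$ sets of diameter at most $\eta^2\ell/2$. Sort the $j_i$ according to the sets containing their nearest points on these paths. By Lemma \ref{tube}, $a_p\log p=o(\ell)$ uniformly in $p$. Hence any two points $y,y'$ of the same sort satisfy
\begin{equation}\label{small}
\rho_p(y,y')\leq\eta^2\ell\qquad\text{for all }p.
\end{equation}

Fix $n\geq k+1+\eta^{-1}$. If $m$ is large, Ramsey's theorem gives $n$ points of the same sort whose mutual distances all lie in one interval $[\rho_0,\rho_0+\eta\ell]$. Lemma \ref{large} gives $\log H\geq\ell/2-o(\ell)$, so hypothesis (b) implies
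\begin{equation}\label{lower}
\rho_0\geq\ell/(3\kappa).
\end{equation}

Project the $n$ points to the paths $S'_p$. This changes each distance by at most $2\log a$. Each edge of a path separates at most $n^2/4$ of the $n(n-1)/2$ pairs. Averaging over the pairs and using Lemma \ref{large}, we obtain
\begin{equation}\label{plotkin}
\rho_0\leq2\log a+\frac n{2(n-1)}\log b\leq\log H+O(\eta\ell).
\end{equation}

Choose $k$ of the $n$ points, order them arbitrarily as $y_1,\dots,y_k$, and let $y_0$ be another of the $n$ points. Put $t_i=2i/(k(k+1))$ for $0\leq i\leq k$, so that $\sum t_i=1$. Define a random point $x\in S$ by giving it, independently for each $p$, the $p$-component of $y_i$ with probability $t_i$.

The expectation of $\rho(x,y_i)$ is $(1-t_i)\rho_0+O(\eta\ell)$. The diameters of the $S_p$ add up to $\ell$, so by \eqref{small} its variance is at most $\eta^2\ell^2$. By Chebyshev's inequality, there exists $x\in S$ with
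\[
\rho(x,y_i)=(1-t_i)\rho_0+O(\eta\ell)\qquad(0\leq i\leq k).
\]

Apply Lemma \ref{peak} to this $x$. Since $t_0=0$, inequality \eqref{plotkin} gives $\log Y\geq\rho_0-O(\eta\ell)$. Therefore
\[
\log Y_1\geq t_1\rho_0-O(\eta\ell),\qquad\log Y_{i+1}-\log Y_i\geq t_1\rho_0-O(\eta\ell).
\]
By \eqref{lower}, if $\eta$ is small, the right hand sides are at least $c\ell$ with $c=t_1/(6\kappa)$. As $e^\ell\geq\Delta$ and $\log|y_i|_w=Y_i+O(1)$ for $i\geq1$, this proves \eqref{gaps}. \qed

\section{Uniform bounds}\label{proofs}

\subsection{Proof of Theorem \ref{main}}

Suppose that the theorem fails for our $\delta$, and take $r$ minimal with this property. Then there are arbitrarily large finite subsets of sets $C\cap(I\times\Gamma)$, and we may assume that their $j$-coordinates are distinct. The modular equations, linear relations and inequations satisfied by such a subset and its correspondence define a non-empty constructible set over $\Qbar$. We may therefore assume that everything is defined over $\Qbar$.

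Let $\kappa$ be the exponent of Proposition \ref{height} for $m_0$ points. Let $k\geq m_0$ be large in terms of $\delta$ and $r$, and then let $m$ be large enough for Propositions \ref{degree} and \ref{deep}.

By the minimality of $r$, a bounded number of our points lie over any affine subspace of $\Gamma\otimes\QQ$ of dimension less than $r$. Also, a bounded number lie within any bounded distance $\rho$ of a given one. Choosing points one at a time and translating, we obtain a sequence of general $m$-configurations with $\Delta\to\infty$. By Proposition \ref{degree}, $d=\Delta^{o(1)}$.

If the $j_i$ had CM, Siegel's theorem would bound their discriminants polynomially in $d$. The same would then hold for the heights of their periods in $\cF$, and hence for $\Delta$. So we may assume that they do not have CM.

Hypothesis (b) of Proposition \ref{deep} follows from Proposition \ref{height}, applied to $m_0$ of the points after a translation. We therefore obtain $k$ points and, for any ordering of them, a place $w$ satisfying \eqref{gaps}. We renumber these points $(j_i,u_i)$ in the chosen order, write $|\cdot|$ for $|\cdot|_w$, and put $L=\Delta^c$. We pass to subsequences freely in the three lemmas that follow.

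\begin{lem}\label{order}
Suppose that $G=\Gm$. The ordering can be chosen so that at least $k/(\delta+1)^4$ of the numbers $\log|u_i|$ are equal up to $O(1)$.
\end{lem}

\begin{proof}
Put $n=\lceil k/(\delta+1)^4\rceil$. The $u_i$ lie in a real vector space of dimension at most $r$. Counting the faces of a hyperplane arrangement, we see that the linear forms on this space induce $k^{O_r(1)}$ weak orderings of the $k$ points.

For each of these, the probability that some $n$ points are strictly monotone along a random ordering is at most $2\binom kn/n!$. Since $k^{O_r(1)}2^k/n!\to0$ as $k\to\infty$, there is an ordering along which no linear form is strictly monotone on $n$ points. We choose this one.

At each point $(j_i,u_i)$, the two largest terms of the equation of $C$ have the same absolute value up to a bounded factor. The same pair of terms occurs for at least $n$ indices. For these,
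\[
\alpha\log|j_i|+\beta\log|u_i|=\gamma+O(1),
\]
where $\gamma$ and the bounded integers $(\alpha,\beta)\neq(0,0)$ do not depend on $i$. By \eqref{gaps}, $\beta\neq0$. If $\alpha\neq0$, then the linear form $u\mapsto\log|u|$ is strictly monotone on these $n$ points. Hence $\alpha=0$.
\end{proof}

If $G=\Gm$, we keep only the points given by Lemma \ref{order}, and translate by one of them so that $|u_i|\asymp1$. If $G$ is an elliptic curve, any ordering will do. In both cases, at the cost of a factor $2\delta$ in the number of points, we may assume that the $\xi_i=\xi(u_i)$ are distinct.

Say that two positive quantities have the same {\it scale} if the logarithm of their ratio is $o(L)$. After passing to a subsequence, any two of the finitely many quantities below either have the same scale or differ by a factor of at least $e^{c'L}$, for some $c'>0$. A non-zero integer of size $\Delta^{O(1)}$ has $w$-adic absolute value of the scale of $1$.

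\begin{lem}\label{scales}
The chordal distances $[\xi_i,\xi_l]$ at $w$, for $i\neq l$, have at most $(r+1)^2$ scales.
\end{lem}

\begin{proof}
Write $\dist(v)$ for the chordal distance from $v\in G$ to the identity, in a fixed projective embedding. If $G=\Gm$, then $[\xi_i,\xi_l]\asymp\dist(u_i-u_l)$. If $G$ is an elliptic curve, then
\[
[\xi_i,\xi_l]\asymp\dist(u_i-u_l)\dist(u_i+u_l),
\]
because the diagonal of $\PP^1\times\PP^1$ pulls back to the sum of the diagonal and the antidiagonal. As $G$ is fixed, the constants do not depend on $w$. So it suffices to show that, for the non-zero points $v=u_i\pm u_l$, the numbers $\dist(v)$ have at most $r$ scales besides that of $1$.

Suppose that $v_0,\dots,v_r$ realize $r+1$ such scales. They lie in the region where the logarithm of $G$ converges and satisfies $|\log v|\asymp\dist(v)$, uniformly in $w$. By Theorem \ref{relations} and Proposition \ref{height}, they satisfy a non-trivial relation $\sum n_ev_e=0$ with coefficients of size $\Delta^{O(1)}$.

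It follows that $\sum n_e\log v_e=0$. This is clear if $w$ is finite. If $w$ is archimedean, the sum is a period and tends to $0$. But the non-zero terms of this sum have distinct scales, so the largest cannot be cancelled.
\end{proof}

\begin{lem}\label{fan}
Let $J$ be a set of indices such that all the distances $[\xi_i,\xi_l]$, for distinct $i,l\in J$, have the same scale. Then $\#J\leq2(2\delta+1)^2+3$.
\end{lem}

\begin{proof}
Apply the M\"obius transformation that sends three of these $\xi_i$ to $0$, $1$ and $\infty$, and let $T_i$ be the images of the others. By the invariance of cross-ratios, all the $|T_i|$ and $|T_i-T_l|$ have the scale of $1$. In the new coordinate, write the equation of $C$ as
\[
\sum_{\alpha=0}^{2\delta}f_\alpha(T)X^\alpha=0,\qquad\deg f_\alpha\leq2\delta.
\]
Let $|f_\alpha|$ be the largest absolute value of a coefficient of $f_\alpha$.

For each pair $\alpha\neq\alpha'$ with $f_\alpha f_{\alpha'}\neq0$, inequality \eqref{gaps} shows that $|f_\alpha||j_i|^\alpha$ and $|f_{\alpha'}||j_i|^{\alpha'}$ are within a factor $e^{L/3}$ of each other for at most one $i$. Discard these indices, of which there are at most $(2\delta+1)^2$.

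For each remaining $i$, let $\alpha$ maximize $|f_\alpha||j_i|^\alpha$. The equation of $C$ then gives
\[
|f_\alpha(T_i)|\leq|f_\alpha|\,e^{-L/3+o(L)}.
\]
By Lagrange interpolation, a given non-zero $f_\alpha$ satisfies this for at most $2\delta$ indices $i$. The bound follows.
\end{proof}

Color the pairs of indices by the scale of $[\xi_i,\xi_l]$. There are at least $k/(2\delta(\delta+1)^4)$ indices and, by Lemma \ref{scales}, at most $(r+1)^2$ colors. If $k$ is large in terms of $\delta$ and $r$, then Ramsey's theorem contradicts Lemma \ref{fan}. This proves Theorem \ref{main}. \qed

\subsection{Proof of Theorem \ref{semiab}}

Let $X$ be the closure of the projection of $C$ to $A$. It is a curve of bounded degree, and $C\to X$ has fibers of bounded size. If $X$ is not a coset, then $\#(X\cap\Gamma)$ is bounded in terms of $A$, $\deg X$ and $r$ by the uniform Mordell--Lang theorem (\cite{Remond} for tori, \cite{GGK} for abelian varieties, and \cite[Theorem 1.1]{HLY} in general).

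Otherwise, $X$ is a coset of a connected one-dimensional subgroup $G$ of bounded degree. There are finitely many such subgroups, and they are defined over $\Qbar$. We may assume that $X$ meets $\Gamma$. Translating by an element of $\Gamma$, we may then assume that $X=G$. By hypothesis, $C$ is now a correspondence of bounded degree in $Y(1)\times G$, and Theorem \ref{main} applies to $\Gamma\cap G(\CC)$. \qed

\end{document}
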